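\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BX}{\mathbb X}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkk}{\mathfrak k}
\newcommand{\fks}{\mathfrak s}
\newcommand{\fku}{\mathfrak u}
\newcommand{\fksl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm U}
\newcommand{\M}{\mathrm M}
\newcommand{\RN}{\mathrm N}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\one}{\mathbf 1}
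\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\del}{\operatorname{\partial Orb}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\begin{document}

\title[An explicit test function for arithmetic transfer]{On an explicit test function for the arithmetic transfer conjecture in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rapoport, Smithling and Zhang on arithmetic transfer for the exotic smooth formal moduli space of a ramified unitary group in three variables. We write down a test function, built from the genus character of binary quadratic forms, for which both the transfer relation and the arithmetic identity hold exactly. Neither germ expansions nor the general existence of smooth transfer are used.
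\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The arithmetic Gan--Gross--Prasad conjecture is a higher-dimensional form of the Gross--Zagier formula. W.~Zhang's approach to it through a relative trace formula \cite{Z12} leads to local identities between derivatives of orbital integrals and intersection numbers on Rapoport--Zink spaces. When all data are unramified, the identity in question is the arithmetic fundamental lemma (AFL). For a ramified quadratic extension, Rapoport, Smithling and Zhang \cite{RSZ1} proposed an arithmetic transfer (AT) conjecture in its place, and proved it in three variables. The purpose of this paper is to give a simpler proof of their theorem.

Let $p$ be odd, and let $F/F_0$ be a ramified quadratic extension of $p$-adic fields, with quadratic character $\eta$ and residue field $\BF_q$. For odd $n\geq 3$, one compares the symmetric space $S=\{\gamma\in\GL_n(F)\mid \gamma\ov\gamma=1\}$ with the unitary groups $U_0$ and $U_1$ of the split and the non-split hermitian space of dimension $n$. The group $U_0$ contains the stabilizer $K_0$ of a nearly $\pi$-modular lattice. The group $U_1$ acts on a formally smooth moduli space $\CN_n$ of $p$-divisible groups. There is an embedding $\CN_{n-1}\to\CN_n$ with graph $\Delta$, and $\Int(g)$ is the intersection number of $\Delta$ and $(1\times g)\Delta$. For $n=3$ we recall these definitions, and those of the orbital integrals and of the transfer factor $\omega$, in \S\S\ref{s:setup}--\ref{s:moduli}.

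\begin{conjecture}[{\cite[Conj.~1.1]{RSZ1}}]\label{conj}
In both statements, $\gamma\in S$ and $g\in U_1$ run through all matching pairs of regular semi-simple elements.
\begin{enumerate}
\item[(a)] Some $f'\in C_c^\infty(S)$ transferring to $(\one_{K_0},0)$ satisfies
\[
 2\omega(\gamma)\del(\gamma,f')=-\Int(g)\cdot\log q .
\]
\item[(b)] Every $f'\in C_c^\infty(S)$ transferring to $(\one_{K_0},0)$ satisfies, for a suitable $f'_\corr\in C_c^\infty(S)$,
\[
 2\omega(\gamma)\del(\gamma,f')=-\Int(g)\cdot\log q+\omega(\gamma)\Orb(\gamma,f'_\corr).
\]
\end{enumerate}
\end{conjecture}

\begin{theorem}[{\cite[Th.~1.2]{RSZ1}}]\label{main}
Both parts of Conjecture \ref{conj} are true for $n=3$ and $F_0=\BQ_p$. Moreover, if $g\in U_1$ is regular semi-simple, then $\Delta\cap(1\times g)\Delta$ is either empty or artinian with exactly two points, and $\Int(g)$ is its length.
\end{theorem}

As far as we know, the proof in \cite{RSZ1} is the only one in the literature; see \cite{RSZ2,LRZ} for further AT conjectures and the cases in which they are known. That proof singles out no function $f'$. It obtains one from the smooth transfer theorem \cite{Z14}, develops germ expansions of its weighted orbital integrals around all non-regular points of the categorical quotient, and compares them case by case with closed formulas for $\Int(g)$.

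Our main point is that there is a simple explicit test function, so that the theorem can be proved by a direct calculation, as was done for the AFL in three variables \cite{Z12,Mi}. Let $O=O_{F_0}$, and choose uniformizers $\pi$ of $F$ and $\varpi$ of $F_0$ with $\pi^2=\varpi$. If the reduction of $B\in\fksl_2(O)$ is nilpotent and nonzero, then the reduction of the quadratic form $w\mapsto\det(w,Bw)$ on $O^2$ has rank one. Hence $\eta$ is constant on the units represented by this form. Call this constant $\chi(B)$, and put $\chi(B)=0$ for all other $B\in\fksl_2(F_0)$. On the Lie algebra analog $\fks=\pi\M_3(F_0)$ of $S$, using blocks of sizes $2$ and $1$, we define
\begin{equation}\label{phi}
 \phi'\begin{pmatrix}A&b\\ c&d\end{pmatrix}:=
 \begin{cases}
 \wt\eta(\pi)^{-1}\chi(\pi A^\circ),&\text{if $\tr A$, $b$, $c$, $d$ have entries in $O_F$};\\
 0,&\text{otherwise.}
 \end{cases}
\end{equation}
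Here $A^\circ:=A-\frac12\tr A$, and $\wt\eta$ is the extension of $\eta$ to $F^\times$ which enters into $\omega$.

Let $\fku_i$ be the Lie algebra of $U_i$, and let $\fkk_0\subset\fku_0$ be the stabilizer of the lattice defining $K_0$. For $x\in\fku_1$, let $\CZ(x)\subset\CN_2$ be the locus where $x$ deforms, cf.\ \S\ref{ss:int}.

\begin{theorem}\label{lie}
Let $n=3$ and $F_0=\BQ_p$. Let $y\in\fks$ and $x\in\fku_i$ be matching regular semi-simple elements.
\begin{enumerate}
\item[(i)] If $i=0$, then $\omega(y)\Orb(y,\phi')=\Orb(x,\one_{\fkk_0})$.
\item[(ii)] If $i=1$, then $\Orb(y,\phi')=0$, the locus $\CZ(x)$ is empty or artinian with two points, and
\[
 2\omega(y)\del(y,\phi')=-\length\CZ(x)\cdot\log q .
\]
\end{enumerate}
\end{theorem}

Let us explain the proof. For nonzero $r\in\varpi O$, put
\begin{equation}\label{sigmakappa}
 \sigma(r):=\begin{cases}2\,|r/\varpi|^{-1/2},& r/\varpi\text{ a square in }F_0;\\ 0,&\text{otherwise,}\end{cases}
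 \qquad
 \kappa(r):=\sum_{l=0}^{v(r)-1}q^{\lfloor l/2\rfloor},
\end{equation}
and
\begin{equation}\label{I}
 I(r,X):=(1-X)\sum_{l=0}^{v(r)-1}q^{\lfloor l/2\rfloor}X^l+\sigma(r)X^{v(r)} .
\end{equation}
We show that the weighted orbital integral of $\phi'$, the orbital integral of $\one_{\fkk_0}$, and half the length of $\CZ(x)$ arise from $I$, from $\sigma$, and from $\kappa$ by one and the same averaging in $r$ (Propositions \ref{p:s}, \ref{p:u0}, and \ref{p:u1}). The averages never have to be evaluated: Theorem \ref{lie} is read off from \eqref{I}. A Cayley transform then gives part (a) of the conjecture. Part (b) follows from part (a) and Zhang's density principle \cite{Z12b}. Since the proof of the latter in loc.~cit.\ rests on germ expansions, we include a short proof which avoids them.

Let us make clear what is taken from earlier work. The function $\chi$ is the local form of the classical genus character, cf.\ \cite[\S I.2]{GKZ}. On the geometric side we follow \cite{RSZ1}, which in turn follows \cite{KR}: the description of $\CN_2$ by the Serre construction, the passage to quasi-canonical divisors, and the use of four twists of the Cayley transform of \cite{Z14} all come from there. We reprove these steps in the form we need. Our proof of the density principle combines the local trace formula, as in \cite{Wa,Z14}, with a use of the Weil representation modeled on \cite{AGRS,BP}. What we believe to be new is the test function \eqref{phi} and the comparison by averaging.

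From \cite{RSZ1} we assume only the definitions. Apart from standard facts, we quote the representability and formal smoothness of $\CN_n$, which the statement of the conjecture presupposes, and the results of Gross and Keating on Lubin--Tate space stated in Theorem \ref{GK}.

The paper has four parts. Part 1 contains the definitions. In Part 2 we determine the length of $\CZ(x)$. In Part 3 we compute the orbital integrals, and prove Theorem \ref{lie} and all of Theorem \ref{main} except part (b) of the conjecture. Part 4 treats the density principle and part (b).

\subsection*{Notation}
From now on $n=3$. Whenever formal schemes are involved, $F_0=\BQ_p$ and $q=p$. We write $v$ for the normalized valuation of $F_0$, and we give $O$ volume $1$. The character $\eta$ restricts to the quadratic residue symbol on $O^\times$, and $\eta(-\varpi)=1$. For $h\in\GL_2(F_0)$ we put $\eta(h):=\eta(\det h)$. A breve indicates the completed maximal unramified extension. We let $D$ be the quaternion division algebra over $F_0$, with maximal order $O_D$ and normalized valuation $v_D$. A bar denotes conjugation and $\RN$ the norm, both on $F$ and on $D$. For $j\geq0$ we put $O_j:=O+\varpi^jO_F$. Finally, $\Hom^\circ:=\Hom\otimes\,\BQ$.

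\part{The setting}

\section{Orbits, invariants, and lattices}\label{s:setup}

In this section we recall the group-theoretic definitions, and we introduce the averages in terms of which all our calculations will be expressed.

\subsection{Matching and transfer}
Let $W_0^\flat$ and $W_1^\flat$ be the split and the anisotropic hermitian plane over $F$. Hermitian forms $(\ ,\ )$ are linear in the second variable. Let $W_i=W_i^\flat\perp Fe$ with $(e,e)=1$, and put $U_i:=\U(W_i)$ and $H_i:=\U(W_i^\flat)$. The group $H_i$ acts by conjugation on $U_i$ and $\fku_i$, and $H':=\GL_2(F_0)$ acts by conjugation on $S$ and $\fks$. After choosing a basis of $W_i^\flat$, we write the elements of all these spaces as block matrices
\[
 x=\begin{pmatrix}A&b\\ c&d\end{pmatrix}\in\M_3(F),
 \qquad\text{and we put}\qquad
 \Theta(x):=\det(e,xe,x^2e)=\det(b,Ab),
\]
where $e$ is the last basis vector. Such an element is \emph{regular semi-simple} if and only if $\Theta(x)\Theta({}^tx)\neq0$, that is, $b$ and $c$ are cyclic for $A$. Two regular semi-simple elements \emph{match} if they are conjugate under $\GL_2(F)$. Every regular semi-simple $\gamma\in S$ matches an element of exactly one of $U_0$ and $U_1$ \cite[\S2]{Z12}. The transfer factors on $S$ and on $\fks$ are
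\[
 \omega(\gamma):=\wt\eta\bigl(\Theta(\gamma)/\det\gamma\bigr)
 \quad\text{and}\quad
 \omega(y):=\wt\eta\bigl(\Theta(y)\bigr).
\]

An $O_F$-lattice $L$ in a hermitian space is \emph{$\pi$-modular} if its dual is $\pi^{-1}L$. Fix such a lattice $L_0\subset W_0^\flat$. Then $K_0\subset U_0$ and $\fkk_0\subset\fku_0$ are the stabilizers of $L_0\oplus O_Fe$. We give volume $1$ to $\GL_2(O)\subset H'$ and to the stabilizer of $L_0$ in $H_0$. For regular semi-simple elements,
\[
 \Orb(\gamma,f',s):=\int_{H'}f'(h^{-1}\gamma h)\,\eta(h)\,|\det h|^s\,dh,
 \qquad
 \Orb(g,f):=\int_{H_i}f(h^{-1}gh)\,dh .
\]
The value and the derivative of the first integral at $s=0$ are denoted by $\Orb(\gamma,f')$ and $\del(\gamma,f')$. The function $f'$ \emph{transfers} to $(f_0,f_1)$ if $\omega(\gamma)\Orb(\gamma,f')=\Orb(g,f_i)$ for all matching $\gamma\in S$ and $g\in U_i$. The same definitions apply to $\fks$ and $\fku_i$.

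Orbital integrals are locally constant on the regular semi-simple set, cf.\ \cite[Lem.~3.12]{Z14}. Conjugating $y$ under $H'$ multiplies $\omega(y)\Orb(y,\phi,s)$ by a power of $q^s$. This does not affect the value at $s=0$, nor the derivative if the value is zero.

\subsection{Invariants and averages}\label{ss:inv}
Let $x$ be a regular semi-simple element of $\fks$, $\fku_0$, or $\fku_1$. In the last two cases $A$ is skew-hermitian and $c=-(b,\,\cdot\,)$. Hence in all cases $\tr A$, $d$, and $cA^\circ b$ lie in $\pi F_0$, and
\[
 u:=cb/\varpi\quad\text{and}\quad r:=-\varpi\det A^\circ=(\pi A^\circ)^2
\]
lie in $F_0$. It follows that the matrix $y(x)$ of $x$ in the basis $\pi^{-1}b,\ A^\circ b,\ e$ belongs to $\fks$. It depends continuously on $x$, and only on the $\GL_2(F)$-orbit of $x$. If $x\in\fks$, then this basis is $F_0$-rational, so that $y(x)$ is $H'$-conjugate to $x$.

Now suppose that $u\neq0$; this is automatic on $\fku_1$, since $W_1^\flat$ is anisotropic. We put
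\[
 m:=v(u),\qquad a:=\pi\, cA^\circ b/cb\in F_0,\qquad \delta:=a^2-r .
\]
All these quantities agree for matching elements. In a basis adapted to $Fb\oplus\ker c$, the matrix $\pi A^\circ$ has diagonal entries $a,-a$, and its off-diagonal entries have product $-\delta$. Thus $\delta\neq0$ by regular semi-simplicity.

We call $x$ \emph{integral} if $\tr A,d\in O_F$, $u\in O$, and $r\in\varpi O$. For integral $x$ we put
\[
 \CI:=\{\,j\in\BZ\mid 0\leq j\leq m\text{ and }v(a)\geq-j\,\},
\]
and otherwise $\CI:=\emptyset$. If $j\in\CI$ and $a'\in a+\varpi^{j+1}O$, then $a'^2-\delta\in r+\varpi O=\varpi O$. For a function $\Phi$ on $\varpi O\smallsetminus\{0\}$ we may therefore form the average
\begin{equation}\label{Av}
 \Av_j(\Phi):=q^{j+1}\int_{a+\varpi^{j+1}O}\Phi(a'^2-\delta)\,da' .
\end{equation}
Since $\delta\neq0$, this converges absolutely whenever $|\Phi|$ is bounded by a multiple of $|\cdot|^{-1/2}$.

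\subsection{$\pi$-modular lattices}
The two lemmas of this subsection, and their proofs, are also valid for $\breve F/\breve F_0$ in place of $F/F_0$.

Let $V$ be a plane over $F_0$ with a symplectic form $\langle\ ,\ \rangle$, extended $F$-bilinearly to $V_F:=F\otimes V$. Then $(w,w'):=\pi\langle\ov w,w'\rangle$ makes $V_F$ a split hermitian plane. For an $O$-lattice $\Lambda\subset V$, define $v(\Lambda)$ by $\langle\Lambda,\Lambda\rangle=\varpi^{v(\Lambda)}O$.

\begin{lemma}\label{l:lattices}
The map $\Lambda\mapsto L_\Lambda:=\pi^{-v(\Lambda)}O_F\otimes\Lambda$ is a bijection from the homothety classes of lattices in $V$ to the $\pi$-modular lattices in $V_F$. Each $L_\Lambda$ has a basis with Gram matrix $\bigl(\begin{smallmatrix}0&\pi\\-\pi&0\end{smallmatrix}\bigr)$. In particular, the unitary group permutes these lattices transitively.
\end{lemma}

\begin{proof}
A lattice $L$ is $\pi$-modular if and only if $\ov L$ equals the dual of $L$ for $\langle\ ,\ \rangle$, which is $\langle L,L\rangle^{-1}L$. Since $\langle\ov L,\ov L\rangle=\langle L,L\rangle$, this says that $\langle L,L\rangle=O_F$ and $\ov L=L$. The lattices $L_\Lambda$ have these properties. Conversely, if $\ov L=L$, then $L=\Lambda\oplus\pi\Lambda'$ for lattices $\Lambda\subset\Lambda'\subset\varpi^{-1}\Lambda$ in $V$. If both inclusions were strict, $\langle L,L\rangle$ would be generated by an odd power of $\pi$. Hence a $\pi$-modular $L$ equals $L_\Lambda$. The class of $\Lambda$ is recovered as that of $L_\Lambda\cap V$. Finally, take a basis $e_1,e_2$ of $\Lambda$ with $\langle e_1,e_2\rangle=(-\varpi)^{v(\Lambda)}$ and multiply it by $\pi^{-v(\Lambda)}$.
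\end{proof}

Let $\Xi$ be the set of the four matrices $\diag(\epsilon_1,\epsilon_1,\epsilon_2)$ with $\epsilon_1,\epsilon_2=\pm1$.

\begin{lemma}\label{l:cover}
Let $g$ be a unitary automorphism of $L\perp L'$, where $L$ is $\pi$-modular in $V_F$ and $L'$ is self-dual of rank one. Then $\det(\xi+g)$ is a unit for some $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Write $g$ in blocks. For $w\in L$ and $w'\in L'$ we have $(w',cw)=(g^{-1}w',w)\in(L,L)=\pi O_F$, so that $cL\subset\pi L'$. Therefore $A$ preserves the symplectic form on $L/\pi L$ induced by $\pi^{-1}(\ ,\ )$, and $\det A\equiv1\bmod\pi$. It follows that
\[
 \sum_{\xi\in\Xi}\epsilon_2\det(\xi+g)=2\det(A+1)+2\det(A-1)=4(1+\det A)
\]
is a unit, and hence so is one of the summands.
\end{proof}

\section{The moduli spaces and their intersection numbers}\label{s:moduli}

In this section we recall the geometric definitions of \cite[\S\S3--4]{RSZ1}.

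\subsection{Framing objects}
Let $\BE$ be the formal $p$-divisible group of dimension $1$ and height $2$ over $\ov\BF_p$, with a principal polarization $\lambda_\BE$. Its endomorphism ring is $O_D$. Fix an action of $O_F$ on $\BE$, and let $\CE$ be the canonical lifting over $O_{\breve F}$. Let $\ov\BE$ and $\ov\CE$ be the same groups with the conjugate action. We regard $F$ as a subfield of $D$ through its action on $\ov\BE$. Then $D=F\oplus D_-$, where $D_-$ consists of the elements anticommuting with $\pi$. The framing objects are
\[
 \BX_2:=O_F\otimes_O\BE=(1\otimes\BE)\times(\pi\otimes\BE)
 \quad\text{and}\quad
 \BX_3:=\BX_2\times\ov\BE,
\]
with polarizations $\lambda_{\BX_2}:=\lambda_\BE\times(-\varpi\lambda_\BE)$ and $\lambda_{\BX_3}:=\lambda_{\BX_2}\times\lambda_\BE$. We have $\End^\circ_{O_F}(\BX_2)=F\otimes D$, and the Rosati involution is conjugation on both factors.

We realize $W_1$ as $\Hom^\circ_{O_F}(\ov\BE,\BX_3)$, with $(w,w')=\lambda_\BE^{-1}w^\vee\lambda_{\BX_3}w'$ and with $e$ the inclusion of $\ov\BE$. Then $\End_{O_F}^\circ(\BX_3)=\End_F(W_1)$. The plane $W_1^\flat=\Hom^\circ_{O_F}(\ov\BE,\BX_2)$ is identified with the right $F$-vector space $D$ by
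\begin{equation}\label{W1}
 \beta\longmapsto b=1\otimes\beta\pi+\pi\otimes\beta,\qquad (b,b)=\RN(\beta\pi)-\varpi\RN\beta=-2\varpi\RN\beta .
\end{equation}
Under this identification $1\otimes\alpha\in F\otimes D$ acts as left multiplication by $\alpha$.

\subsection{The moduli spaces}
For $k=2,3$, the space $\CN_k$ over $\Spf O_{\breve F}$ parametrizes $p$-divisible groups $Y$ equipped with an $O_F$-action $\iota$, a polarization $\lambda$, and a framing, subject to the following conditions. On $\Lie Y$, the operator $\iota(\pi)$ has characteristic polynomial $(T-\pi)(T+\pi)^{k-1}$, satisfies $\bigwedge^2(\iota(\pi)+\pi)=0$, and is nonzero at every point. The Rosati involution of $\lambda$ induces conjugation on $O_F$, and $\ker\lambda$ is a subgroup of order $q^2$ of $Y[\iota(\pi)]$. The framing is an $O_F$-linear quasi-isogeny of height $0$ from $Y$ to $\BX_k$ over the special fiber which respects the polarizations. (The scalar in $O^\times$ allowed in \cite{RSZ1} can be absorbed into $\lambda$.)

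By \cite[Ch.~3]{RZ} and the smoothness of the local models \cite[\S5.3]{PR}, \cite[Prop.~3.2]{A}, the functor $\CN_k$ is a separated formal scheme, formally locally of finite type and formally smooth of relative dimension $k-1$ over $\Spf O_{\breve F}$. The groups $H_1$ and $U_1$ act on $\CN_2$ and $\CN_3$ through the framings.

\subsection{Intersection numbers}\label{ss:int}
Let $\Delta\subset\CN_2\times_{\Spf O_{\breve F}}\CN_3$ be the graph of $Y\mapsto Y\times\ov\CE$. For $g\in U_1$, the number $\Int(g)$ is the Euler characteristic of $\CO_\Delta\otimes^{\mathbb L}\CO_{(1\times g)\Delta}$. For any $x\in\End_F(W_1)$, let $\CZ(x)\subset\CN_2$ be the closed formal subscheme over which $x$ lifts to an endomorphism of $Y\times\ov\CE$.

\begin{lemma}\label{l:tor}
For $g\in U_1$ we have $\Delta\cap(1\times g)\Delta\cong\CZ(g)$. If $\CZ(g)$ is artinian, then $\Int(g)=\length\CZ(g)$.
\end{lemma}

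\begin{proof}
The intersection is the locus where $g$ lifts to an automorphism of $Y\times\ov\CE$. This is $\CZ(g)$, because $g$ has height $0$. The ambient space is regular of dimension $4$, and $\Delta$ and its translate are regular of dimension $2$. So $\Delta$ is locally defined by a regular sequence of length $2$. If the intersection is artinian, then this sequence is a system of parameters on $(1\times g)\Delta$, and hence remains regular there. The Koszul complex now shows that the higher Tor sheaves vanish.
\end{proof}

\part{Geometric side}

\section{Relation to Lubin--Tate space}

Let $\CM\cong\Spf O_{\breve F}[[t]]$ be the deformation space of $\BE$, with universal object $\CY$. The polarization $\lambda_\BE$ lifts to $\CY$, for instance by the Serre--Tate theorem. Since $\Lie(O_F\otimes\CY)=O_F\otimes\Lie\CY$, the Serre construction $O_F\otimes\CY$, polarized by the same formula as $\BX_2$, defines a morphism $\CM\to\CN_2$. Put $h_1:=\pi^{-1}\otimes\pi\in F\otimes D$. This is an element of $H_1$.

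\begin{proposition}\label{p:N2}
The morphism $\CM\to\CN_2$ is an open and closed embedding, and $\CN_2=\CM\amalg h_1\CM$.
\end{proposition}

\begin{proof}
Let $V$ be the rational covariant Dieudonn\'e module of $\BE$, a symplectic plane over $\breve F_0$. That of $\BX_2$ is $V_{\breve F}$, with polarization form $\frac12\tr_{\breve F/\breve F_0}\langle\ov w,w'\rangle$. An $O_{\breve F}$-lattice has the same dual for this form as for the hermitian form $\pi\langle\ov w,w'\rangle$. So a point of $\CN_2(\ov\BF_p)$ is determined by a $\pi$-modular lattice stable under Frobenius and Verschiebung. By Lemma \ref{l:lattices} this lattice is $L_\Lambda$ for some $\Lambda\subset V$, which is again stable. The stable lattices in $V$ are the translates of the Dieudonn\'e module of $\BE$ under the powers of Verschiebung, and they form two homothety classes. Hence $\CN_2$ has at most two points. Since $h_1\notin O_F\otimes O_D$, it moves the base point, and there are exactly two.

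An isomorphism between the Serre constructions of two deformations of $\BE$ which lifts the identity restricts to an isomorphism of the deformations. Thus $\CM\to\CN_2$ is a monomorphism, and it induces a surjection of complete local rings. Both rings are isomorphic to $O_{\breve F}[[t]]$, so the surjection is an isomorphism.
\end{proof}

We will use the following classical facts about $\CM$.

\begin{theorem}[Gross, Keating \cite{Gr,GK}]\label{GK}\hfill
\begin{enumerate}
\item[(i)] Let $0\neq\beta\in O_D$ and $m=v_D(\beta)$. The locus in $\CM\times\CM=\Spf O_{\breve F}[[t,t']]$ where $\beta$ lifts to a homomorphism from the first universal group to the second is defined by one equation. Modulo $(\pi,t)$, this equation vanishes to order $1+q+\dots+q^m$ in $t'$.
\item[(ii)] For $j\geq0$, the quasi-canonical lifting of level $j$ defines a closed formal subscheme $\CW_j\subset\CM$, which is the formal spectrum of the ring of integers in an extension of $\breve F$ of degree $q^j$. Over $\CW_j$, the element $\pi^j\in O_D$ lifts to a homomorphism $\CE\to\CY$.
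\item[(iii)] Let $\alpha\in O_D\smallsetminus F$. The locus in $\CW_j$ where $\alpha$ lifts to an endomorphism of $\CY$ has length
\[
 n_j(\alpha)=\sum_{l\geq0,\ \alpha\in O_j+\pi^lO_D}q^{\min(j,\lfloor l/2\rfloor)} .
\]
\end{enumerate}
\end{theorem}

For (i) see \cite[Prop.~5.1]{We} and the Kummer congruence \cite[Th.~4.1]{Ra}, for (ii) see \cite[\S\S3--4]{We}, and for (iii) see \cite[Th.~2.1]{Vo}. The last formula is usually stated in three cases, according to whether the largest $l$ in the sum is even and at most $2j$, odd and at most $2j$, or greater than $2j$. Evaluating the sum gives these three expressions.

\section{The length of $\CZ(x)$}

In this section we express the length of $\CZ(x)$ through the function $\kappa$ of \eqref{sigmakappa}.

\begin{proposition}\label{p:u1}
Let $x\in\fku_1$ be regular semi-simple. Then $\eta(\delta)=-1$, the locus $\CZ(x)$ is empty or artinian with two points, and
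\[
 \length\CZ(x)=2\sum_{j\in\CI}\Av_j(\kappa).
\]
\end{proposition}

\begin{proof}
We have $\CZ(x)\cap h_1\CM\cong\CZ(h_1^{-1}xh_1)\cap\CM$, and $h_1^{-1}xh_1$ has the same invariants as $x$. By Proposition \ref{p:N2}, the assertions on $\CZ(x)$ will follow once we show that $\CZ(x)\cap\CM$ has finite length $\sum_{j\in\CI}\Av_j(\kappa)$.

\smallskip
\emph{Coordinates.} Since $A$ is skew-hermitian, $A=\frac12\tr A\otimes1+1\otimes\alpha$ with $\alpha\in D$ traceless. Let $b$ correspond to $\beta\in D^\times$ under \eqref{W1}. The lines $\beta F$ and $\beta D_-$ are orthogonal, so the definition of $a$ gives $\beta^{-1}\alpha\beta=a/\pi+\alpha_-$ with $\alpha_-\in D_-$. Hence
\[
 u=2\RN\beta,\qquad r=\varpi\alpha^2=a^2+\varpi\alpha_-^2,\qquad \delta=-\varpi\alpha_-^2 .
\]
As $D$ is a division algebra, $\alpha_-^2$ is not a norm from $F$. Therefore $\eta(\delta)=-1$.

The element $x$ lifts if and only if its four blocks do, and $c=-\lambda_\BE^{-1}b^\vee\lambda_{\BX_2}$ lifts whenever $b$ does. So $\CZ(x)\cap\CM$ is empty unless $\tr A,d\in O_F$ and $\alpha,\beta\in O_D$, that is, unless $x$ is integral. Assume this. Then $\CZ(x)\cap\CM$ is the locus where $\alpha$ lifts to $\CY\to\CY$ and $\beta$ lifts to $\CE\to\CY$. Since $p\neq2$, each ideal $\pi^lO_D$ is the sum of its intersections with $F$ and $D_-$. In particular $a/\pi\in O_F$, and so $\CI=\{0,\dots,m\}$.

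Write $\beta=\epsilon\pi^m$ with $\epsilon\in O_D^\times$. Using the action of $\epsilon$ on $\CM$, we may replace $(\alpha,\beta)$ by $(\epsilon^{-1}\alpha\epsilon,\epsilon^{-1}\beta)$. Thus we may assume that $\beta=\pi^m$ and $\alpha=a/\pi\pm\alpha_-$.

\smallskip
\emph{Decomposition.} By Theorem \ref{GK}(i) and Weierstrass preparation, the locus where $\pi^m$ lifts to $\CE\to\CY$ is defined by a distinguished polynomial $P\in O_{\breve F}[t]$ of degree $1+q+\dots+q^m$. By (ii) this locus contains $\CW_j$ for $0\leq j\leq m$, because $\pi^{m-j}$ is an endomorphism of $\CE$. Each $\CW_j$ is defined by an irreducible distinguished polynomial $P_j$ of degree $q^j$. Hence $P=P_0\cdots P_m$. Restricting (i) to the diagonal, we see that the locus where $\alpha$ lifts is defined by one equation $G$. By (iii), the ring $O_{\breve F}[[t]]/(G,P_j)$ has finite length $n_j(\alpha)$. In particular $P_j$ is not a zero divisor modulo $G$, and therefore $\CZ(x)\cap\CM$ has length $\sum_{j=0}^mn_j(\alpha)$.

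\smallskip
\emph{Keating's formula as an average.} It remains to see that $n_j(\alpha)=\Av_j(\kappa)$. Let $l\geq0$ and $i:=\lfloor l/2\rfloor$. The traceless part of $O_j+\pi^lO_F$ is $\varpi^{\min(i,j)}O\pi$, and $v_D(\alpha_-)=v(\delta)-1$. Hence $\alpha\in O_j+\pi^lO_D$ if and only if
\begin{equation}\label{cond}
 v(\delta)>l\quad\text{and}\quad v(a)>\min(i,j).
\end{equation}
On the other hand $\delta$ is not a square, so $v(a'^2-\delta)=\min(2v(a'),v(\delta))$. This exceeds $l$ if and only if $v(\delta)>l$ and $a'\in\varpi^{i+1}O$. The proportion of such $a'$ in $a+\varpi^{j+1}O$ is $q^{\min(i,j)-i}$ if \eqref{cond} holds, and zero otherwise. So the $l$-th term of $\kappa$ contributes to $\Av_j(\kappa)$ exactly the $l$-th term of $n_j(\alpha)$.
\end{proof}

\part{Analytic side}

\section{The orbital integrals of $\phi'$}

For $k\geq1$, let $\eta_k$ be the function on $F_0$ which equals $\eta$ on $\varpi^kO^\times$ and vanishes elsewhere. It is invariant under translation by $\varpi^{k+1}O$. Since $\eta$ is ramified, its integral over every coset of $\varpi^kO$ is zero. Hence the mean value of $\eta_k$ on a coset $z+\varpi^lO$ is
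\begin{equation}\label{mean}
 \eta_k(z)\ \text{ if }l>k,\qquad 0\ \text{ if }l\leq k .
\end{equation}

\begin{lemma}\label{l:I}
For nonzero $r\in\varpi O$, the polynomial \eqref{I} satisfies
\[
 I(r,X)=1+\sum_{k\geq1}(qX)^k\int_{F_0}\eta_k(t^2-r)\,dt .
\]
The absolute values of its coefficients add up to at most $2|r|^{-1/2}$.
\end{lemma}

\begin{proof}
Put $N:=v(r)$ and $M:=\lfloor(N-1)/2\rfloor$. Only $t\in\varpi O$ contribute to the right-hand side. If $v(t)=i$ with $1\leq i\leq M$, then $t^2-r$ is a square of valuation $2i$. These $t$ contribute $(q^i-q^{i-1})X^{2i}$.

Now let $t\in\varpi^{M+1}O$. If $N$ is odd, then $t^2-r\in-r(1+\varpi O)$, and the contribution is $\eta(r/\varpi)q^MX^N$. If $N$ is even, write $t^2-r=\varpi^N(t_0^2-r_0)$ with $t_0\in O$ and $r_0\in O^\times$. A residue class of $t_0$ with $t_0^2\equiv r_0$ is mapped isometrically onto $\varpi O$ by $t_0^2-r_0$, and contributes nothing by \eqref{mean}. The sum of the residue symbols of $t_0^2-r_0$ over $\BF_q$ is $-1$, so the other classes contribute $-q^MX^N$. In either case the total is
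\[
 1+\sum_{i=1}^M(q^i-q^{i-1})X^{2i}-q^MX^N+\sigma(r)X^N .
\]
This is \eqref{I} multiplied out, and the absolute values of its coefficients add up to $2q^M$.
\end{proof}

\begin{proposition}\label{p:s}
Let $y\in\fks$ be regular semi-simple with $u\neq0$. After replacing $y$ by an $H'$-conjugate, we have for $s\geq0$ and $X=q^{-s}$,
\[
 \omega(y)\Orb(y,\phi',s)=\eta(\delta)\sum_{j\in\CI}X^{-2j}\Av_j\bigl(I(\,\cdot\,,X)\bigr).
\]
\end{proposition}

\begin{proof}
If $y$ is not integral, then $\phi'$ vanishes on its orbit. So let $y$ be integral. In the basis formed by $\pi^{-1}b$ and a suitable rational vector in $\ker c$, we have
\[
 \pi A^\circ=\begin{pmatrix}a&-1\\ \delta&-a\end{pmatrix},\qquad
 b=\pi\begin{pmatrix}1\\0\end{pmatrix},\qquad
 c=\pi\begin{pmatrix}u&0\end{pmatrix},\qquad
 \omega(y)=\wt\eta(\pi)\eta(\delta).
\]
For $h\in\GL_2(O)$ we have $\chi(h^{-1}Bh)=\eta(h)\chi(B)$. Hence the orbital integral is a sum over $H'/\GL_2(O)$. As representatives we take
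\[
 h=\varpi^{-j}\begin{pmatrix}1&0\\ t&\varpi^k\end{pmatrix},\qquad j,k\in\BZ,\quad t\in F_0/\varpi^kO .
\]
Then $\eta(h)|\det h|^s=\eta(\varpi^k)X^{k-2j}$. The vectors $h^{-1}b$ and $ch$ are integral if and only if
\[
 0\leq j\leq m\quad\text{and}\quad v(t)\geq k-j .
\]
Furthermore, with $Q_a(t):=t^2-2at+\delta=(t-a)^2-r$,
\[
 h^{-1}\pi A^\circ h=\begin{pmatrix}a-t&-\varpi^k\\ \varpi^{-k}Q_a(t)&t-a\end{pmatrix}.
\]
This matrix has determinant $-r\in\varpi O$. Its value under $\chi$ is zero if $k<0$. If $k=0$, the value is $1$ for $t\in a+O$ and zero otherwise. If $k\geq1$, the value is $\eta(\varpi^k)\eta_k(Q_a(t))$; note here that $v(Q_a(t))=k$ forces $t\in a+\varpi O$. In particular every nonzero term has $t\in a+O$, hence $v(a)\geq-j$, hence $j\in\CI$. We obtain
\[
 \omega(y)\Orb(y,\phi',s)=\eta(\delta)\sum_{j\in\CI}X^{-2j}
 \Bigl(1+\sum_{k\geq1}(qX)^k\int_{v(t)\geq k-j}\eta_k\bigl(Q_a(t)\bigr)\,dt\Bigr).
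\]

The key observation is that the constraint on $t$ can be traded for an average over $a$. Fix $t\neq0$. As $a'$ runs through $a+\varpi^{j+1}O$, the value $Q_{a'}(t)=t^2-2a't+\delta$ runs uniformly through $Q_a(t)+t\varpi^{j+1}O$. By \eqref{mean}, the mean value of $\eta_k(Q_{a'}(t))$ is $\eta_k(Q_a(t))$ if $v(t)\geq k-j$, and zero otherwise. Integrating over $t$ and completing the square, we get
\[
 \int_{v(t)\geq k-j}\eta_k\bigl(Q_a(t)\bigr)\,dt
 =q^{j+1}\int_{a+\varpi^{j+1}O}\int_{F_0}\eta_k\bigl(t^2-(a'^2-\delta)\bigr)\,dt\,da' .
\]
Now apply Lemma \ref{l:I}. The bound in that lemma allows us to interchange the sum over $k$ and the integral over $a'$ when $0<X\leq1$.
\end{proof}

\section{The orbital integrals of $\one_{\fkk_0}$}

In this section we count lattices on the split unitary side. The function $\sigma$ of \eqref{sigmakappa} will appear as the density of the invariant measure on a conic.

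\begin{proposition}\label{p:u0}
Let $x\in\fku_0$ be regular semi-simple with $u\neq0$. Then $\eta(\delta)=1$, and
\[
 \Orb(x,\one_{\fkk_0})=\sum_{j\in\CI}\Av_j(\sigma).
\]
\end{proposition}

\begin{proof}
\emph{Coordinates.} Take $W_0^\flat=V_F$ as in Lemma \ref{l:lattices}. Being traceless and skew-hermitian, $A^\circ$ lies in $\fksl(V)$. Write $b=b_1+\pi b_2$ with $b_1,b_2\in V$. Then $u=-2\langle b_1,b_2\rangle$, so $b_1,b_2$ is a basis of $V$. Define $J\in\End(V)$ by $Jb_2=b_1$ and $Jb_1=\varpi b_2$. Then $J^2=\varpi$, $Jb=\pi b$, and $J\ov b=-\pi\ov b$. We identify $V$ with the field $F':=F_0[J]\cong F$ by $z\mapsto zb_2$, and we denote conjugation on $F'$ by $z\mapsto z^*$.

Every traceless endomorphism of $F'$ has the form $z\mapsto J^{-1}(a_0z-\zeta z^*)$ with $a_0\in F_0$ and $\zeta\in F'$. Write $A^\circ$ in this way. The second summand anticommutes with $J$, so it maps $b$ into $F\ov b=\ker c$. Hence $a_0=a$. Squaring $A^\circ$ gives $r=a^2-\RN\zeta$. Thus $\delta=\RN\zeta$ and $\eta(\delta)=1$.

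\smallskip
\emph{Lattices.} By Lemma \ref{l:lattices}, the orbital integral is the number of homothety classes of $\Lambda$ such that $x$ stabilizes $L_\Lambda\oplus O_Fe$. If there is such a class, then $x$ is integral, since $\varpi u=-(b,b)\in\pi O_F$ and $A$ has integral characteristic polynomial. So let $x$ be integral. The conditions on $\Lambda$ are then $b\in L_\Lambda$ and $A^\circ\Lambda\subset\Lambda$.

Put $O'_j:=O+\varpi^jOJ$. The homothety classes are represented by the lattices $\Lambda=zO'_j$, where $j\geq0$ and $z$ runs through the group $F'^\times/F_0^\times O_j'^\times$ of order $2q^j$. We have $v(\Lambda)=m+j+v(\RN z)$. Since $\pi b=Jb$, the condition $b\in L_\Lambda$ means that $J^{v(\Lambda)}O_{F'}\subset\Lambda$, that is, $J^{m+j}O_{F'}\subset O'_j$. This is equivalent to $j\leq m$. Next write $\zeta z^*/z=\zeta_1+\zeta_2J$ with $\zeta_1,\zeta_2\in F_0$. In the basis $z,\ \varpi^jJz$ of $\Lambda$, the matrix of $A^\circ$ is
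\[
 \begin{pmatrix}-\zeta_2&\varpi^j(a+\zeta_1)\\ \varpi^{-j-1}(a-\zeta_1)&\zeta_2\end{pmatrix}.
\]
Its determinant $-r/\varpi$ lies in $O$, so it is integral as soon as its off-diagonal entries are. Altogether, $\Lambda$ is counted if and only if $j\in\CI$ and $\zeta_1\in a+\varpi^{j+1}O$.

\smallskip
\emph{The count as an average.} The map $z\mapsto\zeta z^*/z$ identifies the compact group $F'^\times/F_0^\times$ with the conic $C_\delta\colon\zeta_1^2-\varpi\zeta_2^2=\delta$. On $C_\delta$ consider the differential form
\[
 \frac{d\zeta_1}{\zeta_2}=\varpi\,\frac{d\zeta_2}{\zeta_1}=J\,\frac{d(\zeta_1+\zeta_2J)}{\zeta_1+\zeta_2J},
\]
and let $\mu$ be the associated measure. The last expression shows that $\mu$ is invariant, and that its total mass is the same as for $C_1$. On $C_1$ we have $\zeta_2\in O$ and $\zeta_1=\pm\sqrt{1+\varpi\zeta_2^2}$, so the middle expression shows that this mass is $2/q$. The first expression shows that the image of $\mu$ under $\zeta_1$ is $\sigma(\zeta_1^2-\delta)\,d\zeta_1$. Hence the number of classes counted for a given $j\in\CI$ is
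\[
 2q^j\cdot\frac q2\int_{a+\varpi^{j+1}O}\sigma(\zeta_1^2-\delta)\,d\zeta_1=\Av_j(\sigma).\qedhere
\]
\end{proof}

\section{Comparison}

\subsection{Proof of Theorem \ref{lie}}
Let $i=0$. If $u\neq0$, the assertion follows from Propositions \ref{p:s} and \ref{p:u0}, since $I(r,1)=\sigma(r)$. In general we may take $y=y(x)$ as in \S\ref{ss:inv}. Then both sides are locally constant in $x$, and the elements with $u\neq0$ are dense.

Let $i=1$. By Proposition \ref{p:u1}, $\delta$ is not a norm. Hence $(a'^2-\delta)/\varpi$ is never a square, and the term $\sigma$ in \eqref{I} does not contribute to any $\Av_j$. Moreover $v(a'^2-\delta)\leq v(\delta)$. So Proposition \ref{p:s} exhibits $\omega(y)\Orb(y,\phi',s)$ as the product of $-(1-q^{-s})$ and a Laurent polynomial in $q^{-s}$ whose value at $s=0$ is $\sum_{j\in\CI}\Av_j(\kappa)$. It follows that $\Orb(y,\phi')=0$ and
\[
 \omega(y)\del(y,\phi')=-\log q\cdot\sum_{j\in\CI}\Av_j(\kappa).
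\]
We conclude by Proposition \ref{p:u1}.\qed

\subsection{The Cayley transform}
Put $\fkc(x):=(1+x)(1-x)^{-1}$. Let $\xi=\diag(\xi_1,\xi_1,\xi_2)$ with $\RN\xi_1=\RN\xi_2=1$, and choose $\nu=\diag(\nu_1,\nu_1,\nu_2)$ with $\xi=\ov\nu\nu^{-1}$. We consider the maps
\begin{equation}\label{cayley}
 \fku_i\ni x\longmapsto g=\xi\fkc(x)\in U_i
 \quad\text{and}\quad
 \fks\ni y\longmapsto\gamma=\ov\nu\fkc(y)\nu^{-1}=\nu\,\xi\fkc(y)\,\nu^{-1}\in S .
\end{equation}
We have $\det(\xi+g)\det(1-x)=8\det\xi$ and $x=(g+\xi)^{-1}(g-\xi)$. Consequently both maps are equivariant homeomorphisms from the locus $\det(1-\,\cdot\,)\neq0$ onto the locus $\det(\xi+\,\cdot\,)\neq0$.

\begin{lemma}\label{l:cayley}
The maps \eqref{cayley} and their inverses preserve regular semi-simplicity and matching, and $\omega(\gamma)=\eta(2)\omega(y)$.
\end{lemma}

\begin{proof}
Since $\fkc(x)=-1+2(1-x)^{-1}$, column operations give
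\[
 \Theta\bigl(\fkc(x)\bigr)=8\det(1-x)^{-2}\det\bigl((1-x)^2e,(1-x)e,e\bigr)=8\det(1-x)^{-2}\,\Theta(x),
\]
and likewise for the transpose. Multiplication by $\xi$ only rescales the blocks, and it commutes with conjugation by $\GL_2(F)$. Conjugation by $\nu$ is conjugation by the scalar $\nu_1/\nu_2\in\GL_2(F)$. This proves the first assertion. These two operations multiply $\Theta$ by $\xi_1^3$ and by $(\nu_1/\nu_2)^2$, respectively. Using $1+y=\ov{1-y}$, we get
\[
 \frac{\Theta(\gamma)}{\det\gamma}
 =\frac{\xi_1\nu_1^2}{\xi_2\nu_2^2}\cdot\frac{8\,\Theta(y)}{\det(1-y)\det(1+y)}
 =8\,\Theta(y)\cdot\RN\Bigl(\frac{\nu_1}{\nu_2\det(1-y)}\Bigr),
\]
and $\wt\eta$ is trivial on norms.
\end{proof}

\subsection{Proof of Theorem \ref{main}, apart from (b)}\label{ss:a}
Order the four elements of $\Xi$. For $\xi\in\Xi$, let $\Omega_\xi$ be the set of $g\in\M_3(F)$ for which $\xi$ is the first element of $\Xi$ with $\det(\xi+g)\in O_F^\times$. These sets are disjoint, open and closed, and stable under conjugation by $\GL_2(F)$. Let $\Omega$ be their union. We define
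\begin{equation}\label{f}
 f'(\gamma):=\begin{cases}\eta(2)\phi'(y),&\gamma=\ov\nu\fkc(y)\nu^{-1}\in S\cap\Omega_\xi;\\ 0,&\gamma\in S\smallsetminus\Omega.\end{cases}
\end{equation}
In the first case $\det(1-y)$ is a unit. This is a closed condition on $y$, and therefore $f'\in C_c^\infty(S)$. Let $\gamma\in S$ and $g\in U_i$ be matching regular semi-simple elements.

Suppose first that $g\notin\Omega$. Then $\Orb(\gamma,f',s)=0$ for all $s$. If $i=0$, then $\Orb(g,\one_{K_0})=0$, because $K_0\subset\Omega$ by Lemma \ref{l:cover}. If $i=1$, then $\CZ(g)$ is empty. Indeed, at a point $Y$ of $\CZ(g)$, the element $g$ would induce a unitary automorphism of the Dieudonn\'e module of $Y\times\ov\BE$, to which Lemma \ref{l:cover} applies over $\breve F$. The determinant of $\xi+g$ on this module agrees with its determinant on $W_1$, both being the reduced norm on $\End^\circ_{O_F}(\BX_3)\cong\M_3(F)$. This contradicts $g\notin\Omega$. So all terms vanish in this case.

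Now suppose that $g\in\Omega_\xi$. Then $\gamma\in\Omega_\xi$ as well, and we write $g$ and $\gamma$ as in \eqref{cayley}. By Lemma \ref{l:cayley}, $y$ matches $x$, and
\[
 \omega(\gamma)\Orb(\gamma,f',s)=\omega(y)\Orb(y,\phi',s).
\]
Let $R\subset\End_F(W_i)$ be an $O_F$-subalgebra which contains $\xi$ and is finitely generated as an $O_F$-module. By the Cayley--Hamilton theorem, an element of $R$ with unit determinant is invertible in $R$. Since $\det(1-x)$ and $\det(\xi+g)$ are units, it follows that
\[
 g\in R\iff x\in R .
\]
For $i=0$ we apply this to the endomorphism rings of the lattices $hL_0\oplus O_Fe$, $h\in H_0$, and find $\Orb(g,\one_{K_0})=\Orb(x,\one_{\fkk_0})$. For $i=1$ we apply it to $\End_{O_F}(Y\times\ov\CE)$, where $Y$ is the universal object over an artinian quotient of one of the two local rings of $\CN_2$, and find $\CZ(g)=\CZ(x)$.

Theorem \ref{lie} and Lemma \ref{l:tor} now show that $f'$ transfers to $(\one_{K_0},0)$, that $\Delta\cap(1\times g)\Delta$ is empty or artinian with two points and has length $\Int(g)$, and that $f'$ satisfies Conjecture \ref{conj}(a).\qed

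\part{The density principle}

\section{Functions with vanishing orbital integrals}

We let $H'$ act on $\CS:=C_c^\infty(\fks)$ by $(h\cdot\phi)(y):=\eta(h)\phi(h^{-1}yh)$. Let $\CS_0\subset\CS$ be the span of the functions $h\cdot\phi-\phi$, so that $\CS/\CS_0$ is the space of coinvariants. Let $\CS_1\subset\CS$ be the space of functions with $\Orb(y,\phi)=0$ for all regular semi-simple $y$. From $\Orb(y,h\cdot\phi,s)=|\det h|^{-s}\Orb(y,\phi,s)$ we get $\CS_0\subset\CS_1$ and
\begin{equation}\label{dS0}
 \del(y,h\cdot\phi-\phi)=-\log|\det h|\cdot\Orb(y,\phi).
\end{equation}
In this section we prove the following result, which is \cite[Th.~1.1]{Z12b}.

\begin{theorem}\label{density}
$\CS_1=\CS_0$.
\end{theorem}

We use $\tr A$, $d$, $b$, $c$, and $B:=\pi A^\circ\in\fksl_2(F_0)$ as coordinates on $\fks$. Note that $r=-\det B=\frac12\tr B^2$ is a non-degenerate quadratic form in three variables.

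\subsection{Away from $r=0$}

\begin{lemma}\label{l:torus}
Let $E$ be a finite product of $p$-adic fields and $\mu$ a smooth character of $E^\times$. Let $E^\times$ act on $C_c^\infty(E^2)$ by $(t\cdot\phi)(b,c)=\mu(t)\phi(t^{-1}b,tc)$. If $\int_{E^\times}(t\cdot\phi)(b,c)\,dt=0$ for all $b,c\in E^\times$, then $\phi$ maps to zero in the coinvariants.
\end{lemma}

\begin{proof}
The claim is that the coinvariants inject into the functions on $(E^\times)^2$. It is stable under tensor products, so we may assume that $E$ is a field. After averaging, we may also assume that $\phi$ is fixed by $O_E^\times$. Let $T$ denote the action of a uniformizer. The sums
\[
 \Phi_+:=\sum_{k\geq0}T^k\phi\quad\text{and}\quad\Phi_-:=-\sum_{k<0}T^k\phi
\]
are locally finite on $\{b\neq0\}$ and on $\{c\neq0\}$, respectively. By hypothesis they agree on the overlap. They thus define a locally constant function $\Phi$ on $E^2\smallsetminus\{0\}$ with $\Phi-T\Phi=\phi$.

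The function $\Phi_+$ vanishes for large $b$, and $\Phi_-$ vanishes for large $c$. Hence $\Phi$ has bounded support. Let $\mathfrak a$ be a nonzero ideal such that $\phi$ is invariant under translation by $\mathfrak a\times\mathfrak a$. For nonzero $b,c\in\mathfrak a$ we have $\Phi_+(b,c)=\Phi_+(b,0)$ and $\Phi_-(b,c)=\Phi_-(0,c)$. So $\Phi$ is constant on $(\mathfrak a\times\mathfrak a)\smallsetminus\{0\}$, and it extends to an element of $C_c^\infty(E^2)$.
\end{proof}

\begin{lemma}\label{l:descent}
If $\phi\in\CS_1$ vanishes on the locus $r=0$, then $\phi\in\CS_0$.
\end{lemma}

\begin{proof}
By the localization principle \cite[\S1.4]{Be}, it suffices to show that $\phi$ is killed by every invariant linear form on $C_c^\infty(Z)$, for every fiber $Z$ of the invariant map $(\tr A,d,r)$. This is clear if $r=0$. If $r\neq0$, then $H'$ permutes transitively the matrices $B$ which occur in $Z$. Fix one of them. Its stabilizer is $E^\times$ for the \'etale algebra $E:=F_0[B]$. The pairs $(b,c)$ form a copy of $E^2$ as in Lemma \ref{l:torus}, with $\mu=\eta\circ\det$, and $(B,b,c)$ is regular semi-simple precisely when $b,c\in E^\times$.

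By Frobenius descent \cite[\S1.5]{Be}, every invariant linear form on $C_c^\infty(Z)$ has the shape
\[
 \phi\longmapsto\int_{E^\times\backslash H'}\ell\bigl((h\cdot\phi)(B,\,\cdot\,,\,\cdot\,)\bigr)\,dh
\]
for an $E^\times$-invariant linear form $\ell$ on $C_c^\infty(E^2)$. For our $\phi$, this integral is a finite sum whose terms can be chosen independently of $\ell$. It therefore equals $\ell(\phi_B)$ for a function $\phi_B\in C_c^\infty(E^2)$ independent of $\ell$. Taking for $\ell$ the integrals in Lemma \ref{l:torus}, we recover orbital integrals of $\phi$, which vanish. By that lemma, $\ell(\phi_B)=0$ for all $\ell$.
\end{proof}

\subsection{The Fourier transform}
Fix a nontrivial additive character $\psi$ of $F_0$. Let $\CF$ be the Fourier transform on $\CS$ in the variable $B$, with kernel $\psi(\tr BB')$. It commutes with $H'$, and hence preserves $\CS_0$.

\begin{lemma}\label{l:fourier}
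$\CF$ preserves $\CS_1$.
\end{lemma}

\begin{proof}
For $\phi_1,\phi_2\in\CS$ consider
\[
 [\phi_1,\phi_2]:=\int_{H'}\int_\fks(h\cdot\phi_1)(y)\,\phi_2(y)\,dy\,dh .
\]
This converges absolutely. To see this, bound $|\phi_1|$ and $|\phi_2|$ by a multiple of the characteristic function of a lattice $\varpi^{-N}\pi\M_3(O)$. On the $\GL_2(O)$-double coset of $\diag(\varpi^i,\varpi^j)$, which has volume at most $2q^{|i-j|}$, the inner integral is then at most a constant times $q^{-|i-j|-|i|-|j|}$.

By Fubini, $[\phi_1,\phi_2]=\int_\fks\Orb(y,\phi_1)\phi_2(y)\,dy$. The regular semi-simple set is open with complement of measure zero, and $\Orb(\,\cdot\,,\phi_1)$ is locally constant on it. Hence $\phi_1\in\CS_1$ if and only if $[\phi_1,\phi_2]=0$ for all $\phi_2$. The lemma follows, since $[\CF\phi_1,\phi_2]=[\phi_1,\CF\phi_2]$.
\end{proof}

\subsection{Proof of Theorem \ref{density}}
We use the following facts from \cite{Weil}. The group $\SL_2(F_0)$ has a non-split central extension $\wt\SL_2(F_0)$ by $\{\pm1\}$. This extension acts on $\CS$, in the variable $B$, by the Weil representation of the quadratic space $(\fksl_2(F_0),r)$. Suitable lifts of the upper triangular unipotent matrices act as multiplication by the functions $\psi(t\cdot r)$, $t\in F_0$, and a lift of the Weyl element acts as a multiple of $\CF$. The nontrivial element $\varepsilon$ of the kernel $\{\pm1\}$ acts as $-1$, because the quadratic space has odd dimension.

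These elements generate $\wt\SL_2(F_0)$. By Lemma \ref{l:fourier} and the invariance of $r$, they preserve $\CS_0$ and $\CS_1$. Let $\Gamma$ be the kernel of the action on $\CS_1/\CS_0$. For $\phi\in\CS_1$, Lemma \ref{l:descent} gives $(\psi(t\cdot r)-1)\phi\in\CS_0$. So the normal subgroup $\Gamma$ contains lifts of all upper triangular unipotent matrices, and therefore it surjects onto $\SL_2(F_0)$. As the extension does not split, $\varepsilon\in\Gamma$. Thus $-1$ is the identity on $\CS_1/\CS_0$, and $\CS_1=\CS_0$.\qed

\section{Completion of the proof of Theorem \ref{main}}

It remains to prove Conjecture \ref{conj}(b). A function transferring to $(\one_{K_0},0)$ differs from the function \eqref{f} by some $f\in C_c^\infty(S)$ all of whose regular semi-simple orbital integrals vanish. By \S\ref{ss:a}, it suffices to find $f^\flat\in C_c^\infty(S)$ with $\del(\gamma,f)=\Orb(\gamma,f^\flat)$ for all regular semi-simple $\gamma$; then $f'_\corr:=2f^\flat$ has the required property.

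Choose and order four distinct scalars $\xi\in F$ of norm $1$. For each $\gamma\in S$, at least one of the four numbers $|\det(\xi+\gamma)|$ is nonzero. Partition $S$ according to the first $\xi$ at which their maximum is attained. The pieces are open, closed, and $H'$-stable, so we may treat them separately. Thus we may assume that $\det(\xi+\gamma)\neq0$ on the support of $f$ for a fixed $\xi$.

Let $\phi$ be the pullback of $f$ under \eqref{cayley}, extended by zero to $\fks$. Then $\phi\in\CS_1$. By Theorem \ref{density} and \eqref{dS0}, there is $\phi^\flat\in\CS$ with $\del(y,\phi)=\Orb(y,\phi^\flat)$ for all regular semi-simple $y$. The support of $\phi$ lies in a set of the form $\{|\det(1-y)|\geq\epsilon\}$ with $\epsilon>0$, which is open, closed, and $H'$-stable. We may therefore multiply $\phi^\flat$ by the characteristic function of this set. After this, $\phi^\flat$ is the pullback of a function $f^\flat\in C_c^\infty(S)$, which is the function we need.\qed

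\end{document}
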